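\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{rema}{Remark}
\newtheorem{defi}[rema]{Definition}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}} \def\PP{{\mathbb P}} \def\NN{{\mathbb N}}
\def\cA{{\cal A}} \def\cB{{\cal B}} \def\cC{{\cal C}} \def\cF{{\cal F}}
\def\cN{{\cal N}} \def\cR{{\cal R}} \def\cS{{\cal S}} \def\cT{{\cal T}}
\def\La{\Lambda} \def\eps{\varepsilon}

\title{Generic quasi-attractors with multidimensional singularities are homoclinic classes or are accumulated by sinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonatti, Gan and Yang conjectured that, for a $C^1$-generic vector field, every nontrivial chain recurrence class with a singularity contains a periodic orbit. The known cases rest on a dominated splitting adapted to the singularities, coming from partial hyperbolicity or from the absence of homoclinic tangencies.

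We prove the conjecture, in every dimension, for Lyapunov stable classes that are not accumulated by sinks and whose singularities have unstable dimension at least two. No splitting is assumed, and homoclinic tangencies are allowed.

The proof creates the missing splitting. We scatter many small perturbations near the class, so that an arc in the unstable manifold of a singularity robustly contains a point along whose orbit the linear Poincar\'e flow splits into dominated lines.
\end{abstract}

\section{Introduction}
\subsection{General setting and historical presentation}

The recurrent behavior of a flow takes place in its chain recurrence classes. For a $C^1$-generic system, a class that contains a periodic orbit is the homoclinic class of that orbit \cite{BC}, and most of the theory reaches a class through its periodic orbits. This is how Bonatti, D\'iaz and Pujals \cite{BDP} obtain their dichotomy between weak hyperbolicity and infinitely many sinks or sources. It is also how da Luz \cite{dL} carries volume partial hyperbolicity over to robustly chain transitive sets with singularities.

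When a class is not isolated, the first question is whether it has periodic orbits at all. Without singularities it may not: there are locally generic aperiodic classes, which are Lyapunov stable and accumulated by sinks \cite{BD2}. A singularity is expected to prevent this.

\begin{conj*}[Bonatti, Gan, Yang \cite{BGY}]
For a $C^1$-generic vector field, every nontrivial chain recurrence class that contains a singularity contains a periodic orbit.
\end{conj*}

After the three-dimensional work of Gan and Yang \cite{GY}, the conjecture has been proved in higher dimension for:
\begin{itemize}
\item singular hyperbolic classes, first the Lyapunov stable ones \cite{PYY} and recently all of them, and hence for star flows \cite{LPYYZ};
\item partially hyperbolic classes with Lorenz-like singularities and a two-dimensional center-unstable bundle \cite{GXYZ};
\item Lyapunov stable classes of vector fields away from homoclinic tangencies \cite{GYZ}.
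\end{itemize}
These proofs use a dominated splitting to obtain invariant manifolds of definite size. In the presence of tangencies the positive and negative Lyapunov exponents need not be separated by domination, and then no such manifolds are available in the $C^1$ topology. Volume partial hyperbolicity does not supply them.

\subsection{Periodic orbits or sinks}

We call a hyperbolic singularity \emph{multidimensional} if its unstable manifold has dimension at least two, as in the multidimensional Lorenz attractors of \cite{BPV}. Our main result is the following dichotomy.

\begin{theo}\label{t.main}
Let $X$ be a $C^1$-generic vector field on a closed manifold $M$. Let $C$ be a Lyapunov stable chain recurrence class that contains singularities, all of them multidimensional. Then at least one of the following holds:
\begin{itemize}
\item $C$ contains a periodic orbit, and so is a homoclinic class;
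\item $X$ has infinitely many periodic sinks, and they accumulate on $C$.
\end{itemize}
More precisely, if $C$ contains no periodic orbit, then it supports regular ergodic measures whose largest Lyapunov exponents are smaller than any given positive number.
\end{theo}

Here a measure is \emph{regular} if it gives no mass to the singularities. Their indices may differ, and their eigenvalues are otherwise arbitrary. In the setting of \cite{dL} we obtain:

\begin{coro}\label{c.volume}
Let $X$ and $C$ be as in Theorem \ref{t.main}. If $C$ is singular volume partial hyperbolic, or if $X$ has finitely many sinks, then $C$ is a homoclinic class. In particular it is transitive, has positive entropy and has dense periodic orbits.
\end{coro}

We do not prove the whole conjecture. We say nothing about classes of saddle type, classes accumulated by sinks, or classes with a singularity of unstable dimension one. Remark \ref{r.end} explains the last restriction.

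\subsection{Branching sets}

The proof passes through the following notion. Put $d=\dim M$ and $n=d-1$.

\begin{defi}\label{d.branch}
A compact invariant set $K$ without singularities is a \emph{branching set} if:
\begin{enumerate}
\item the linear Poincar\'e flow over $K$ has a dominated splitting into lines $E_1\oplus_{\prec}\dots\oplus_{\prec}E_n$, and $E_n$ is uniformly expanded;
\item every neighborhood $O$ of $K$ contains a neighborhood $O'$ with the following property. If the backward orbit of $z$ lies in $O'$, then the strong unstable manifold of the orbit of $z$ contains a point $z'$ whose whole orbit lies in $O$ and such that $\omega(z')\subset K$.
\end{enumerate}
The strong unstable manifold in (2) is the surface tangent to $E_n$ and to the flow.
\end{defi}

\begin{prop}\label{p.create}
Let $X$ have only hyperbolic singularities. Let $C$ be a quasi-attractor without periodic orbits whose singularities are multidimensional, and let $\sigma\in C$ be one of them. Suppose that the largest exponents of the regular ergodic measures on $C$ have a positive lower bound. Then every $C^1$-neighborhood of $X$ contains a nonempty open set of vector fields $Y$, each having a branching set that meets $\overline{W^u(\sigma_Y)}$.
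\end{prop}

\begin{prop}\label{p.use}
For a $C^1$-generic vector field, a quasi-attractor that meets a branching set contains a periodic orbit.
\end{prop}

To prove Proposition \ref{p.create} we place near $C$ many small perturbations with disjoint supports, which we call \emph{switches}. Each one changes the derivative according to a label from a finite list. A long enough straight arc meets switches of every label, so choosing a subarc amounts to choosing a perturbation of the derivative. We choose one that makes the subarc grow again and separates all the expansion rates. This can be repeated forever, for every nearby vector field.

Several ingredients have known origins. The persistence of a family of arcs is the mechanism of blenders \cite{BD1}. The separation of rates is Millionshchikov's rotation method \cite{Mi}; see also \cite{Cong}. The switches sit on a version of the topological towers of \cite{BC}, with boundaries in general position as in \cite{Li} and faces tilted as in Thurston's jiggling. Small perturbations sampled by strong unstable leaves appear, under partial hyperbolicity, in \cite{CPS} and in the announcement \cite{YY}. Proposition \ref{p.use} uses Crovisier's central models \cite{Cr2}, and its first case follows \cite{Y}.

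\section{Basic definitions and preliminaries}

\subsection{Chain recurrence and generic properties}

We write $\phi^t$ for the flow of $X$. An \emph{$\eta$-pseudo orbit} is a finite sequence of orbit segments of time at least one, with jumps smaller than $\eta$. Two points are in the same \emph{chain recurrence class} if, for every $\eta$, there are $\eta$-pseudo orbits joining them in both directions. We write $C(\sigma)$ for the class of $\sigma$.

A class is \emph{Lyapunov stable} if it has arbitrarily small forward invariant neighborhoods. It is a \emph{quasi-attractor} if these can be taken compact and \emph{attracting}, that is, $\phi^t(U)\subset\operatorname{int}U$ for $t>0$. A quasi-attractor contains every point that can be reached from it by arbitrarily fine pseudo orbits.

There is a residual set $\cR$ of $C^1$ vector fields such that every $X\in\cR$ satisfies:
\begin{itemize}
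\item[(G1)] Singularities and periodic orbits are hyperbolic. A class with a periodic orbit is a homoclinic class. A Lyapunov stable class is a quasi-attractor.
\item[(G2)] Every compact chain transitive set, other than a singularity, is a Hausdorff limit of periodic orbits.
\item[(G3)] If $C(\sigma)$ is Lyapunov stable, then so is $C(\sigma_Y)$ for all $Y\in\cR$ near $X$.
\item[(G4)] The closure of the union of the periodic sinks varies continuously at $X$.
\item[(G5)] If $X$ is a limit of fields $Y\in\cR$ for which $C(\sigma_Y)$ contains a periodic orbit, then $C(\sigma)$ contains one.
\end{itemize}
For (G1)--(G3) see \cite{BC}, \cite{Cr1} and, for flows, \cite[Introduction and Lemma 3.12]{GYZ}. Property (G4) follows from lower semicontinuity.

For (G5), note that the continuations of a given singularity and a given periodic orbit lie in the same class for a closed set of fields. Remove the boundaries of these countably many closed sets. The fields $Y$ in (G5) then belong to the interior of the set where $C(\sigma_Y)$ contains a periodic orbit. Remove the boundary of this interior as well.

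\subsection{Linear Poincar\'e flow}

We embed $M$ isometrically in some $\RR^D$. For a regular point $p$, let $\cN_p=X(p)^\perp\subset T_pM$, and let $\Pi_p$ be the orthogonal projection onto it. Nearby normal spaces are identified by these projections. The \emph{linear Poincar\'e flow} is $\psi^t(p)=\Pi_{\phi^t(p)}D\phi^t|_{\cN_p}$. The same formula, with any line in place of $\RR X(p)$, defines a continuous cocycle over $\PP M$, the \emph{extended linear Poincar\'e flow} \cite{LGW}. Fix $L$ such that $\|D\phi^t\|\le e^{L|t|}$.

The largest exponent of a regular ergodic measure is
$$\chi(\mu)=\inf_{t>0}\frac1t\int\log\|\psi^t\|\,d\mu .$$

\begin{lemm}\label{l.sinks}
Let $X\in\cR$. If for every $\delta>0$ a class $C$ supports a regular ergodic measure with $\chi(\mu)<\delta$, then $C$ meets the closure of the union of the periodic sinks.
\end{lemm}
\begin{proof}
Choose $t$ with $\int\log\|\psi^t\|d\mu<\delta t$. The ergodic closing lemma for flows \cite{W} gives periodic orbits of fields tending to $X$ whose measures tend to $\mu$. The integrands are uniformly bounded and converge locally uniformly off the singularities. So the largest exponent of these orbits is eventually below $\delta$. By Franks' lemma for flows \cite{BGV}, a perturbation whose size tends to zero with $\delta$ turns them into sinks. Now use (G4).
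\end{proof}

\subsection{The rescaled metric}

Suppose that the singularities are hyperbolic. Following Liao (see \cite{GY}), give $M\setminus Sing(X)$ the metric $|v|/|X(p)|$, with distance $d^*$. A punctured neighborhood of a singularity is then bi-Lipschitz to a half cylinder. Hence balls of radius $\rho\le R$ have volume comparable to $\rho^d$, with constants depending only on $R$. The flow has unit speed, and $\phi^t$ is $e^{2L|t|}$-Lipschitz. The direction of $X$ is uniformly continuous for $d^*$, and so is $\psi^t$ for bounded $t$.

The \emph{normal disc} at $p$ of $d^*$-radius $\delta$ is the image under $\exp_p$ of the ball of radius $\delta|X(p)|$ in $\cN_p$. We use $\exp_p$ as a chart. At each point $q$ of the disc we identify the vectors of the chart with $\cN_q$ through $\Pi_q$. We take $\delta$ so small that this changes lengths by less than one percent. With these identifications, the derivative of a holonomy between discs is $\psi^t$.

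\begin{lemm}\label{l.noreturn}
Let $C$ be a compact invariant set without periodic orbits. Given $0<t_0<T$, there are a neighborhood of $C$ and $\beta>0$ such that $d^*(p,\phi^t(p))\ge\beta$ for all regular $p$ in this neighborhood and $t_0\le|t|\le T$.
\end{lemm}
\begin{proof}
Near a singularity this holds because $D\phi^t(\sigma)-I$ is invertible. Elsewhere it follows by compactness.
\end{proof}

\subsection{The local lemma}

We use the Lov\'asz local lemma \cite{EL} in the following form. Take countably many independent random variables with finitely many values, and countably many events, each depending on finitely many of them. Suppose that each event has probability at most $p$ and shares variables with at most $k$ others, where $ep(k+1)\le1$. Then some outcome avoids all the events. The countable case follows from the finite one by compactness.

\section{Switches}\label{s.switch}

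In Sections \ref{s.switch}--\ref{s.arcs} we prove Proposition \ref{p.create}. Fix $X$, $C$ and $\sigma$ as in its statement, and the size $\eps>0$ of the allowed perturbation. Note that $n\ge2$. Fix $\lambda>0$ such that $2\lambda$ is smaller than $\chi(\mu)$ for all regular ergodic $\mu$ on $C$, and smaller than the real parts of the unstable eigenvalues of the singularities in $C$.

\subsection{Labels}

A \emph{label} of length $m$ and size $\eps_1$ is a sequence $B=(B_0,\dots,B_{m-1})$ of $D\times D$ matrices of norm at most $\eps_1$. For a regular point $y$, let $\bar B_j$ be the endomorphism $\Pi_{\phi^j(y)}B_j$ of $\cN_{\phi^j(y)}$, and put
$$P_B(y)=\psi^1e^{\bar B_{m-1}}\cdots\psi^1e^{\bar B_0}\colon\cN_y\to\cN_{\phi^m(y)} .$$

\begin{lemm}\label{l.switch}
There is $\eps_1>0$ such that for each $m$ there is $\theta\in(0,1)$ with the following property. Let $y$ be a point of a normal disc, close enough to $C$, let $B$ be a label, and let $\rho/|X(y)|$ be small. Then there is a vector field $W$ such that:
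\begin{itemize}
\item $\|W\|_{C^1}<\eps$, and $W$ is supported in $\phi^{[1/10,\,m]}(D_y)$, where $D_y$ is the ball of radius $\rho$ about $y$ in the chart of the disc;
\item on the ball of radius $4\theta\rho$ in $\cN_y$, the holonomy of $X+W$ to the normal disc at $\phi^m(y)$ has derivative $P_B(y)+o(1)$.
\end{itemize}
Here $o(1)$ tends uniformly to zero with $\rho/|X(y)|$.
\end{lemm}

We call $W$ the \emph{switch} with center $y$, radius $\rho$ and label $B$.

\begin{proof}
Fix a smooth function $b\geq0$ of integral one supported in $(1/4,3/4)$, and a cutoff $\zeta$ equal to $1$ on $[0,1/2]$ and to $0$ beyond $1$. For $t\in[j,j+1]$ consider the endomorphism
$$A(t)=b(t-j)\,\psi^{t-j}\bar B_j(\psi^{t-j})^{-1}$$
of $\cN_{\phi^t(y)}$. The curve $\phi^{[0,m]}(y)$ is $C^2$, has curvature $O(1/|X|)$, and does not come back close to itself by Lemma \ref{l.noreturn}. So for $p$ near it, the parameter $t=t(p)$ of the nearest point is $C^1$, with gradient $O(1/|X|)$. Let $W(p)$ be the projection to $T_pM$ of
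$$\zeta\Big(\frac{|p-\phi^t(y)|}{\theta'\rho}\Big)\,A(t)\,\Pi_{\phi^t(y)}\big(p-\phi^t(y)\big).$$
For $\theta'=\theta'(m)$ small the support is as required.

The $t$-derivatives of $A(t)$ and $\Pi_{\phi^t(y)}$ are bounded, so they contribute $O(\rho/|X|)$ to $DW$. The remaining terms are bounded by $\eps_1$ times a constant independent of $m$, up to $o(1)$. This fixes $\eps_1$. Where $\zeta=1$ we have $DW=A(t)\Pi+o(1)$. For $\theta$ small, the orbits starting in the ball of radius $4\theta\rho$ stay in that region. Integrating the variational equation modulo the flow direction gives $P_B(y)+o(1)$.
\end{proof}

\subsection{Separating the expansion rates}

Let $\cF=(F_1\subset\dots\subset F_n)$ be a complete flag and $A$ a linear isomorphism. Denote by $a_k(A,\cF)$ the norm of the induced map $F_k/F_{k-1}\to AF_k/AF_{k-1}$. These numbers multiply under composition.

\begin{lemm}\label{l.label}
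There are $m$, $c_1>0$ and a finite set $\cB$ of labels of length $m$ and size $\eps_1$ with the following property. Take a regular point $y$, a flag $\cF$ in $\cN_y$, a unit vector $v\in F_1$, and at most $(d+1)^2$ nonzero linear maps $A$ from $\cN_{\phi^m(y)}$ to Euclidean spaces. Then some $B\in\cB$ satisfies, for all these maps,
$$|AP_B(y)v|\ge2c_1\|A\|,$$
and, for those that are isomorphisms and all $k<n$,
$$a_k(AP_B(y),\cF)\ge16\,a_{k+1}(AP_B(y),\cF).$$
\end{lemm}

The point is that $m$, $c_1$ and $\cB$ do not depend on the maps $A$.

\begin{proof}
Let $\omega_k$ be a unit $k$-vector representing $F_k$. For each map $A$ and each $k$, choose a unit linear form $\xi$ such that $|\wedge^k\!A\,\omega|\ge\|\wedge^k\!A\|\,|\xi(\omega)|$ for all $\omega$. Call the flag \emph{$c$-generic} for $A$ if $|\xi(\omega_k)|\ge c$ for all $k$. In that case $|Av|\ge c\|A\|$. If moreover $A$ is an isomorphism with singular values $s_1\ge\dots\ge s_n$, then
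$$c\,s_1\cdots s_k\le a_1\cdots a_k\le s_1\cdots s_k .$$
Hence $cs_k\le a_k\le s_k/c$, and $a_k/a_{k+1}\ge c^2$.

Each function $R\mapsto\xi(R\omega_k)$ is analytic on $SO(n)$ and not identically zero. So a finite product of them does not vanish identically near the identity. By compactness there is $c>0$ such that any flag can be made $c$-generic for any $(d+1)^2$ maps by a rotation $e^B$ with $\|B\|\le\eps_1$.

We first define an ideal label. The rotation $e^{\bar B_0}$ makes $\cF$ $c$-generic for $\psi^{m-1}(y)$. For $1\le j\le m-2$, the map $\bar B_j$ is diagonal with entries $-\eps_1k/n$ in an orthonormal basis adapted to the current flag. These steps do not move the flag, and each multiplies every $a_k/a_{k+1}$ by $e^{\eps_1/n}$. The rotation $e^{\bar B_{m-1}}$ makes the current flag $c$-generic for the maps $A\psi^1$. The ratios for $AP_B$ are then at least $c^4e^{(m-2)\eps_1/n}$. Fix $m$ so that this exceeds $256$.

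Let $\cB$ be a finite net of labels, so fine that replacing the ideal label by the nearest one has two effects only. The numbers $a_k$ of the product up to the last rotation change by a factor less than $2$, and the flag after that rotation remains $c/2$-generic. The required fineness depends only on $m$, $c$ and $L$. Both conclusions follow.
\end{proof}

Now $m$, $\cB$ and $\theta$ are fixed.

\subsection{Arrays of switches}

We need a labelled version of the dense forests of \cite{SW}.

\begin{lemm}\label{l.array}
There are $\ell\geq1$ and a $3$-separated set $\cS\subset\RR^n$, whose points carry labels in $\cB$, such that every segment of length $\ell$ passes within $\theta/10$ of a point of each label.
\end{lemm}
\begin{proof}
Take a cubic lattice that is $\theta/40$-dense, modulo a large period $4\ell$. Independently and uniformly, leave each point blank or give it a label. Erase every labelled point that has another labelled point within distance $3$.

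Fix a label and a segment of length between $\ell-1$ and $\ell+1$ with endpoints in the lattice. There are at least $\ell/10$ lattice points within $\theta/40$ of it and at mutual distances greater than $7$. Independently, each of them survives with this label with a probability $p>0$ that does not depend on $\ell$. So all of them fail with probability at most $(1-p)^{\ell/10}$. The number of such segments, modulo the period, is polynomial in $\ell$. For large $\ell$ some outcome therefore works for all segments and labels.
\end{proof}

\section{A tower of cubes}\label{s.tower}

Let $N$ be a large number. The conditions on $N$ appear below, and involve only constants independent of $N$. From now on $c$ and $C_0$ denote positive constants of this kind, which may change from line to line. Distances in this section are measured with $d^*$, and charts are rescaled accordingly.

\subsection{Cubes in general position}

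Consider a family of normal discs of radius $10\delta$ with $\delta$-separated centers. We regard them as disjoint, so a crossing by an orbit is a pair consisting of a time and a disc. A \emph{cube} is a closed Euclidean cube in the chart of one of them.

\begin{lemm}\label{l.general}
Given $T$, there is a neighborhood $U(T)$ of $C$ with the following property. Let $E\subset U(T)$ be a subset of the discs, at positive distance from their boundaries, with an orthonormal frame prescribed at each point. For every small $b>0$ there are $s\in(0,b/2)$ and a locally finite family of cubes, centered in $E$, parallel to the frames and of half-side in $[2b,3b]$, such that:
\begin{enumerate}
\item every point of $E$ lies in some cube, at distance at least $b/2$ from its boundary;
\item an orbit segment of time $T$ passes near each cube at most once, and comes within $s$ of the boundaries of at most $d$ cubes.
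\end{enumerate}
\end{lemm}
\begin{proof}
Take $U(T)$ from Lemma \ref{l.noreturn} for the time $T+2$. For small $b$ this gives the first assertion of (2). As centers take a maximal $b$-separated subset of $E$ in each disc. This gives (1).

Choose the half-sides independently and uniformly among $R$ equally spaced values, and put $s=b/R$. Take a maximal $se^{-2LT}$-separated set in $M\setminus Sing(X)$. For each of its points, consider the event that its orbit segment of time $T$ comes within $2s$ of the boundaries of $d+1$ cubes.

In the following estimates the constants do not depend on $R$. Boundedly many cubes lie near the segment. The orbit crosses the disc near each of them only once, so only boundedly many values of the half-side bring the boundary within $2s$ of it. The event thus has probability $O(R^{-d-1})$. Two events share a variable only if their base points are at bounded distance, so each shares variables with $O(R^d)$ others. For large $R$ the local lemma avoids all the events. Every segment of time $T$ stays within $s$ of one of the segments considered, and (2) follows.
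\end{proof}

\subsection{A section with long return times}

\begin{lemm}\label{l.tower}
There are $N'>N$, $s_0>0$, an attracting neighborhood $U_0$ of $C$, a family of discs as above and subsets $E\subset\Sigma$ of these discs such that:
\begin{enumerate}
\item any two crossings of $\Sigma$ by an orbit are more than $N$ apart in time;
\item $\Sigma$ contains the ball of radius $s_0$, in the corresponding disc, about each point of $E$;
\item every regular orbit starting in $U_0$ crosses $E$ at some time in $[1,N']$.
\end{enumerate}
\end{lemm}
\begin{proof}
Take the neighborhood given by Lemma \ref{l.noreturn} for the time $2N+6$, a very small $\delta$, and a maximal $\delta$-separated set of centers in this neighborhood. Each of its regular points crosses a disc within time $2\delta$, at distance less than $3\delta$ from the center. No orbit crosses the same disc twice within time $N+4$.

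Call two discs \emph{neighbors} if some orbit crosses them at times differing by at most $N+1$. Each disc has boundedly many neighbors, so we can color the discs with $q$ colors in such a way that neighbors differ. No orbit crosses two neighbors at times whose difference has modulus in $[N+2,N+4]$. Indeed, together with the orbit that makes them neighbors, this would give a close return excluded by Lemma \ref{l.noreturn}.

Put $w=(q+2)(N+4)$ and $N'=(2w+1)(d+1)+1$. Apply Lemma \ref{l.general} with $T=N'$ to the points of $U(T)$ that are within $3\delta$ of the center of their disc. Call a crossing a \emph{hit} if it lies in one of the resulting cubes. If $U_0$ is a small attracting neighborhood, its regular forward orbits have a hit in each unit of time.

By induction on the color, \emph{select} a hit unless there is, within time $N+3$, a selected hit on a neighbor of lower color. Let $\Sigma$ be the set of selected hits. Then (1) holds, and every hit is within time $N+3$ of a selected one. Whether a hit is selected depends only on the hits within time $q(N+3)$ of it.

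For an orbit starting in $U_0$, the interval $[1,N']$ contains a subinterval of length $2w$ during which the orbit stays at distance at least $s$ from all cube boundaries. Take a selected hit within time $N+4$ of its middle. Uniformly nearby orbits have the same hits, at nearby times, throughout the relevant window. By the gap $[N+2,N+4]$, the selection rule gives the same result for them. So a ball of uniform radius $s_0$ about this hit lies in $\Sigma$. Let $E$ be the set of the hits obtained in this way.
\end{proof}

The cubes used in this proof play no further role.

\subsection{Reparametrization}

Positive exponents do not force each norm $\|\psi^t\|$ to be large. We compensate by a change of scale.

\begin{lemm}\label{l.scale}
There are an attracting neighborhood $U\subset U_0\cap U(N'+1)$ of $C$ and a bounded function $g\ge1$ on $U\setminus Sing(X)$, uniformly continuous for $d^*$ and equal to $1$ near the singularities, such that
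\begin{equation}\label{e.scale}
\|\psi^t(p)\|\,g(p)\ge e^{\lambda t}g(\phi^t(p))\qquad\text{for } t\in[N,N'].
\end{equation}
\end{lemm}
\begin{proof}
Let $\Delta\subset\PP M$ consist of the lines $\RR X(p)$ for regular $p\in C$, and of all lines at the singularities of $C$. It is compact and invariant. On the quotient by a line, $D\phi^t$ has norm at least its second singular value. The singularities are multidimensional, so $\|\psi^t\|\ge ce^{2\lambda t}$ over every line at a singularity. Thus, for any invariant measure on $\Delta$, almost every point has largest exponent at least $2\lambda$.

On $\Delta\times[N,N']^{\NN}$ consider the map $(l,t_1,t_2,\dots)\mapsto(D\phi^{t_1}l,t_2,\dots)$ and the continuous function $\log\|\psi^{t_1}(l)\|-\lambda t_1$. Its Birkhoff sums are at least $\log\|\psi^T(l)\|-\lambda T$, where $T=t_1+\dots+t_k$. An invariant probability suspends to a flow-invariant measure on $\Delta$, so the function has positive integral. As this holds for all invariant probabilities, the Birkhoff sum of some order $k_0$ is everywhere positive. It remains positive over the directions of $X$ in a small attracting neighborhood $U$.

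Define
$$g(p)=\max_{0\le k<k_0}\ \max_{t_1,\dots,t_k\in[N,N']}\ \prod_{j=1}^k\frac{e^{\lambda t_j}}{\|\psi^{t_j}(\phi^{t_1+\dots+t_{j-1}}(p))\|}.$$
The empty product is $1$, and products of $k_0$ factors are less than $1$. This gives \eqref{e.scale}. Boundedness and uniform continuity hold because the total time is bounded. For $N$ large every factor is less than $1$ near a singularity, so $g=1$ there.
\end{proof}

\subsection{Choice of the cubes}

For $p\in E\cap U$ and each integer $j\ge1$, let $u_j\in\cN_p$ be a unit vector along the image of a most expanded direction of $\psi^j(\phi^{-j}(p))$. For a random orthonormal frame of the chart, the probability that some coordinate form $\xi$ has $|\xi(u_j)|<\alpha/j^2$ is $O(\alpha/j^2)$. For small $\alpha$ these probabilities have sum less than one. Prescribe at $p$ a frame that avoids all these events.

Apply Lemma \ref{l.general} to $E\cap U$ with $T=N'+1$ and $b$ small. From now on \emph{cube} means one of the cubes so obtained, and $s$ is the corresponding constant. For small $b$, the doubled cubes lie in $\Sigma$, and $g$ varies by a factor less than $2$ on each of them. Moreover, if $\phi^t(y)$ lies in a doubled cube with coordinate form $\xi$, and $1\le t\le N'$, then
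\begin{equation}\label{e.tilt}
\|\xi\circ\psi^t(y)\|\ge c\,t^{-2}\|\psi^t(y)\| .
\end{equation}

Let $y\in\Sigma\cap U$. A \emph{visit} of $y$ is a positive time at which its orbit crosses a disc within $s/2$ of one of its cubes. The visit is \emph{deep} if the crossing lies in a cube, farther than $s/2$ from its boundary. Let $\cT(y)$ be the set of visits up to and including the first deep one. A cube is \emph{marginal} if, at one of these visits, the orbit is within $s/2$ of its boundary. Lemmas \ref{l.general} and \ref{l.tower} give:
\begin{equation}\label{e.visits}
\cT(y)\subset[N,N'],\qquad\#\cT(y)\le d+1,\qquad\text{at most $d$ cubes are marginal}.
\end{equation}
The same holds with the threshold $s$ in place of $s/2$.

\section{Analyzing the singularities}\label{s.sing}

The switches will have radii comparable to a number $r$, which is chosen last. All terms $o(1)$ tend uniformly to zero with $r$. Switches can only be placed where $|X|\gg r$, so we must keep our arcs from passing too close to a singularity.

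\subsection{Safe points}

Near each singularity of $C$ choose $C^1$ coordinates $x=(x^s,x^u)$ in which the local stable and unstable manifolds are the coordinate spaces. Put $|x|=\max(|x^s|,|x^u|)$, which is comparable to $|X|$. Let $V$ be the union of these charts. If they are small, then as long as an orbit stays in $V$,
\begin{equation}\label{e.unstable}
|x^u(\phi^t(p))|\ge ce^{\lambda t}|x^u(p)|\qquad(t\ge0).
\end{equation}
Since $dx^u$ has rank at least two, its restriction to any hyperplane has norm at least $c$.

Take a neighborhood $V'$ of these singularities, so small that orbits starting in $V'$ stay for time $N'+1$ in a compact part of $V$ and meet only cubes on which $g=1$. Choose $a\in(0,1)$ such that
\begin{equation}\label{e.a}
|x(\phi^t(p))|^a\ge\tfrac23|x(p)|^a\qquad(p\in V',\ 0\le t\le N').
\end{equation}
On $V$ define
$$H(p)=\max(|x^u(p)|,r),\qquad\Phi(p)=H(p)\,|x(p)|^a .$$
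There is $\alpha_1>0$, independent of $r$, such that $\Phi\ge\alpha_1r$ at all points of $V'$ within $d^*$-distance $N'+1$ of the complement of $V'$.

An orbit in $W^u_{loc}(\sigma)$ crosses $E$ in every time interval of length $N'$. So we can choose $z_0\in E\cap W^u_{loc}(\sigma)$ with
$$\alpha_2r\le\Phi(z_0)=|x(z_0)|^{1+a}\le\alpha_1r,$$
where $\alpha_2>0$ is independent of $r$. In particular $r\ll|x(z_0)|\ll1$.

\begin{defi}
A point $p\in U$ is \emph{safe} if $p\notin V'$ or $\Phi(p)\ge\Phi(z_0)/2$.
\end{defi}

A safe point of $V'$ satisfies $|x(p)|\ge|x(z_0)|/2$. Indeed, if $|x^u(p)|\ge r$ then $|x(p)|^{1+a}\ge\Phi(p)$, and otherwise $|x(p)|^a\ge\alpha_2/2$. Therefore $r/|X|=o(1)$ on the set of safe points.

\subsection{The perturbed vector field}

Order the cubes, starting with one that contains $z_0$ at distance at least $b/2$ from its boundary. From now on, lengths in the charts are not rescaled. For a cube $Q$, let $\rho_Q$ be $r$ times the value of $g$ at its center, and draw the labelled set $\rho_Q\cS$ in its chart. Keep a point $y$ of this set if it is safe, and if the ball of radius $\rho_Q$ about it lies in $Q$ and misses the earlier cubes. At each kept point put the switch of radius $\rho_y=\rho_Q$ with the label of $y$.

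There are finitely many switches. Their balls are disjoint subsets of $\Sigma$ and $N>m$, so their supports are disjoint. Adding them all to $X$ gives a field $Y_0$ with $\|Y_0-X\|_{C^1}<\eps$.

\section{Following the arcs}\label{s.arcs}

\subsection{States}

For $y\in\Sigma\cap U$, let $\cA(y)$ be the following list of linear maps on $\cN_{\phi^m(y)}$:
\begin{itemize}
\item $\psi^{t-m}$, for $t\in\cT(y)$;
\item $\xi\circ\psi^{t-m}$, for the coordinate forms $\xi$ of the cubes that are marginal at the visit $t$;
\item $dx^u$, if $y\in V'$.
\end{itemize}
By \eqref{e.visits} it has at most $(d+1)^2$ elements. A label is \emph{adapted} to $(y,\cF)$ if it satisfies the conclusions of Lemma \ref{l.label} for this list, with $c_1$ and $8$ in place of $2c_1$ and $16$.

\begin{rema}\label{r.adapted}
For each $p\in\Sigma\cap U$ and each flag at $p$, a single label of $\cB$ is adapted to all nearby pairs $(y,\cF)$, in a neighborhood of uniform $d^*$-size in the disc. Indeed, apply Lemma \ref{l.label} at $p$ to the list defined with the threshold $s$, including $dx^u$ whenever it is defined. Every element of $\cA(y)$ is close to an element of that list.
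\end{rema}

Fix a bound $\Gamma$, depending on $N'$, for twice the norms of all the maps $\psi^{t-m}P_B$ with $m\le t\le N'$ and of their inverses. Consider linear maps $G$ such that
\begin{equation}\label{e.G}
G\cF=\cF',\qquad\|G^{\pm1}\|\le\Gamma,\qquad a_k(G,\cF)\ge6\,a_{k+1}(G,\cF).
\end{equation}
In orthonormal bases adapted to $\cF$ and $\cF'$ they are upper triangular. Multiply the $k$-th coordinate by $\tau^{1-k}$. For $\tau$ small, the entries above the diagonal become as small as we wish. Let $\cC_\kappa(\cF)$ be the cone in which all these weighted coordinates, except the first, are at most $\kappa$ times the first in modulus.

We fix $\tau$, then $\kappa$, then $\eta$, each small in terms of all the previous constants other than $r$. Any map $\eta$-close to a map $G$ as in \eqref{e.G} then has three properties:
\begin{itemize}
\item it sends $\cC_{2\kappa}(\cF)$ into $\cC_\kappa(\cF')$;
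\item on this cone, it multiplies the modulus of the first coordinate by at least $\frac34a_1(G,\cF)$;
\item for each $k<n$, it uniformly narrows the weighted cone about the first $k$ coordinates.
\end{itemize}

\begin{defi}
A \emph{state} is a triple $(y,\cF,\gamma)$ such that:
\begin{itemize}
\item $y$ is the center of a switch whose label is adapted to $(y,\cF)$;
\item $\gamma\subset\cN_y$ is a graph over a segment of $F_1$ of length $\theta\rho_y$, lies in the closed ball of radius $2\theta\rho_y$, and has all its chords in $\cC_\kappa(\cF)$.
\end{itemize}
A \emph{loose state} is defined in the same way, with length at least $\theta\rho_y/2$, radius $3\theta\rho_y$ and cone $\cC_{2\kappa}(\cF)$.

For a field $Y$, the state $(y',\cF',\gamma')$ \emph{follows} $(y,\cF,\gamma)$ if $\gamma'$ is the image of a subarc of $\gamma$ under a holonomy of $Y$ with times in $[N-1,N'+1]$. We require the derivative of this holonomy along the subarc to be within $\eta$ of a map $G$ that satisfies \eqref{e.G} and $a_1(G,\cF)\rho_y\ge2\rho_{y'}$.
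\end{defi}

The states form a compact set, and following is a closed relation.

\subsection{The inductive step}

\begin{lemm}\label{l.step}
If $r$ is small and $Y$ is then $C^1$-close enough to $Y_0$, every loose state is followed by a state.
\end{lemm}
\begin{proof}
We first work with $Y_0$. Let $(y,\cF,\gamma)$ be a loose state, $B$ its label and $v\in F_1$ a unit vector. Parametrize $\gamma$ by its first coordinate, on an interval $J$. Then $|J|\ge c\,r\,g(y)$.

For $t\in\cT(y)$, let $h_t$ be the map obtained by going through the switch at $y$ and then following $X$ to the disc of the visit $t$. This map ignores all later switches. Its derivative is $G_t+o(1)$, where $G_t=\psi^{t-m}P_B(y)$.

\medskip\noindent\emph{Step 1: avoiding the faces.}
Let $\xi$ be a coordinate of a cube that is marginal at the visit $t$. The label is adapted and $\kappa$ is small. So by \eqref{e.tilt}, the function $\xi\circ h_t\circ\gamma$ is monotone with speed at least $ct^{-2}\|\psi^t(y)\|$. For each of the two faces on which $\xi$ is constant, remove from $J$ the parameters where this function is within
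$$w_t=20\,\ell\,r\,g(\phi^t(y))$$
of its value on the face. By \eqref{e.scale}, each removed interval has length at most
$$\frac{C_0t^2\,r\,g(\phi^t(y))}{\|\psi^t(y)\|}\le C_0t^2e^{-\lambda t}|J|\le\frac{|J|}{10d^2},$$
provided that $N$ is large. There are at most $2dn$ such intervals.

\medskip\noindent\emph{Step 2: avoiding the stable manifolds.}
Suppose that $y\in V'$. At the exit of the switch, the derivative of $x^u$ along the arc is close to the vector $dx^u(P_Bv)$, which has norm at least $c$. After removing one more interval, of length at most $|J|/10$, we have $|x^u|\ge cr$ at the exit. By \eqref{e.unstable} we also have $|x^u|\ge c|x^u(y)|-C_0r$ there. Together these give
\begin{equation}\label{e.exit}
|x^u|\ge c\,H(y)\qquad\text{at the exit of the switch}.
\end{equation}
Whether or not $y\in V'$, what remains of $J$ contains an interval $J'$ with $|J'|\ge|J|/4d^2$.

\medskip\noindent\emph{Step 3: entering a cube.}
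For $t\in\cT(y)$, the arc $h_t\gamma(J')$ stays at distance at least $w_t$ from the boundary of every cube of its disc. For marginal cubes this is Step 1. For the others it holds because the arc is at $d^*$-distance $o(1)$ from $\phi^t(y)$. So the arc is contained in each cube that it meets, and it meets one at the deep visit.

Let $t$ be the first visit at which the arc lies in a cube, and let $Q$ be the first such cube. Between leaving the switch and this visit, the $X$-orbits cross no cube, and so meet no switch. They are therefore orbits of $Y_0$. By \eqref{e.scale},
\begin{equation}\label{e.grow}
|G_tv|\,\rho_y\ge c\,\|\psi^t(y)\|\,r\,g(y)\ge c\,e^{\lambda t}\rho_Q .
\end{equation}
For $N$ large it follows that $|G_tv|\rho_y\geq3\rho_Q$, and that $h_t\gamma(J')$ is longer than $10\ell\rho_Q$.

\medskip\noindent\emph{Step 4: the points within $\rho_Q$ of this arc are safe.}
Let $y'$ be such a point. It belongs to $U$, since it is $o(1)$-close to $\phi^t(y)$ and $U$ is attracting. If $y\notin V'$ then $y'$ is safe by the choice of $\alpha_1$. If $y\in V'$ then $\rho_Q=r$, and \eqref{e.exit} and \eqref{e.unstable} give
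$$H(y')\ge ce^{\lambda(N-m)}H(y)-C_0r\ge2H(y)$$
for $N$ large. By \eqref{e.a}, $|x(y')|^a\ge\frac12|x(y)|^a$. Hence $\Phi(y')\ge\Phi(y)$, and $y'$ is safe because $y$ is.

\medskip\noindent\emph{Step 5: choosing the next switch.}
Let $B'$ be the label given by Remark \ref{r.adapted} for the point $\phi^t(y)$ and the flag $G_t\cF$. The chords of $h_t\gamma(J')$ lie in $\cC_\kappa(G_t\cF)$. So a subarc of length $3\ell\rho_Q$ lies within $\theta\rho_Q/10$ of a segment. By Lemma \ref{l.array}, its middle part passes within $\theta\rho_Q/5$ of a point $y'\in\rho_Q\cS$ with label $B'$. By Steps 3 and 4, this point was kept.

Project the arc along the flow to the normal disc at $y'$. This takes time $o(1)$ and meets no support. Put $G=\Pi_{y'}G_t$ and $\cF'=G\cF$. The projected arc passes within $\theta\rho_{y'}/2$ of the origin and extends by more than $\theta\rho_{y'}$ on both sides. So it contains the arc of a state $(y',\cF',\gamma')$. The map $G$ satisfies \eqref{e.G} because $B$ is adapted, and $a_1(G,\cF)\rho_y\geq2\rho_{y'}$ by \eqref{e.grow}. The derivative of the holonomy is $G+o(1)$.

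\medskip
Now fix $r$. There are finitely many switches and the times are bounded. So the holonomies of $Y$ converge uniformly in $C^1$ to those of $Y_0$ as $Y\to Y_0$. The conclusions of Step 5 hold with a uniform margin, and the same $y'$, $\cF'$ and $G$ serve for $Y$.
\end{proof}

\begin{lemm}\label{l.start}
For $r$ small and $Y$ close enough to $Y_0$, the manifold $W^u(\sigma_Y)$ contains the arc of a state.
\end{lemm}
\begin{proof}
Since $\sigma$ is multidimensional, $W^u_{loc}(\sigma)$ meets the disc of $z_0$ in a $C^1$ manifold of positive dimension. Its tangent spaces vary by $o(1)$ over distances $O(r)$. So it contains an arc through $z_0$ of length $3\ell r$ whose direction varies by $o(1)$. This arc lies well inside the first cube, and all points within $r$ of it are safe.

Its backward $X$-orbits cross $\Sigma$ again only after time $N$. By \eqref{e.unstable}, for $N$ large they then satisfy $|x|<|x(z_0)|/4$, and there are no switches there. So the arc lies in the unstable manifold of $\sigma$ for $Y_0$. Choose a flag whose line is tangent to the arc, and apply Step 5. The conclusion persists for $Y$, since compact parts of the unstable manifold vary continuously in $C^1$.
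\end{proof}

\subsection{The branching set}

\begin{proof}[Proof of Proposition \ref{p.create}]
Fix $Y$ close to $Y_0$. A sequence of states, each following the previous one, determines nested subarcs, and hence an orbit that crosses all the arcs in turn. Let $K$ be the union of the orbits so obtained from bi-infinite sequences. It is compact and invariant. It has no singularities, since its points reach one of finitely many discs in bounded time.

By Lemmas \ref{l.start} and \ref{l.step}, some orbit in $W^u(\sigma_Y)$ crosses the arcs of an infinite forward sequence. By compactness its $\omega$-limit set lies in $K$. So $K$ meets $\overline{W^u(\sigma_Y)}$.

Along an orbit of $K$, the derivatives of the successive holonomies uniformly narrow a cone of each dimension $k<n$, and the return times are bounded. By the cone criterion, the linear Poincar\'e flow of $Y$ over $K$ has a dominated splitting of every index, and so a dominated splitting into lines. The strongest line lies in $\cC_\kappa$. After $j$ steps from $y$ to $y'$ it is expanded by at least a constant times $(3/2)^j\rho_{y'}/\rho_y$. This proves (1) of Definition \ref{d.branch}.

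Suppose that (2) fails for some $O$. Then it fails at points $z_j\to p\in K$ whose backward orbits lie in smaller and smaller neighborhoods of $K$. Let $(y,\cF,\gamma)$ be a state in the sequence of $p$. The backward images of $\gamma$ stay in the cones about $E_n$ and shrink exponentially. So $\gamma$ lies in the strong unstable manifold of the orbit of $p$. By continuity of these manifolds, that of $z_j$ contains an arc $\gamma_j\subset\cN_y$ with $\gamma_j\to\gamma$ in $C^1$. For large $j$, the triple $(y,\cF,\gamma_j)$ is a loose state. Lemma \ref{l.step} then gives an infinite forward sequence, and a point $z'_j\in\gamma_j$ with $\omega(z'_j)\subset K$.

There is $T$ such that, for all large $j$, the orbit of $z_j'$ lies in $O$ at all times outside $[-T,T]$. For the future this follows from compactness of the set of states. For the past it follows from the uniform convergence to the orbit of $z_j$. Finally, any limit of the points $z'_j$ has an infinite forward sequence starting at $(y,\cF,\gamma)$, and shares the backward sequence of $p$. So it lies in $K$. For large $j$, the orbit of $z'_j$ therefore lies in $O$ during $[-T,T]$ as well. This is a contradiction.
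\end{proof}

\section{Analysis of the central direction}

A branching set need not be hyperbolic. We now show that zero exponents are no obstacle.

\begin{proof}[Proof of Proposition \ref{p.use}]
Let $Y\in\cR$ have flow $\phi^t$, a quasi-attractor $C$ and a branching set $K$, with $Z=K\cap C\ne\emptyset$.

\medskip\noindent\emph{A terminal part of $Z$.}
Take compact neighborhoods $O_k$ decreasing to $K$, so small that the splitting into lines extends to the invariant sets near $O_1$. Write $p\dashv_kq$ if, for every $\eta>0$, there is an $\eta$-pseudo orbit from $p$ to $q$ in the $\eta$-neighborhood of $O_k$. This relation is closed and transitive.

Put $Z_0=Z$. Let $Z_k$ be minimal among the nonempty closed subsets of $Z_{k-1}$ such that
\begin{equation}\label{e.terminal}
p\in Z_k,\quad q\in Z,\quad p\dashv_kq\quad\Longrightarrow\quad q\in Z_k .
\end{equation}
By minimality, any two points of $Z_k$ are related in both directions. Let $\La_k$ be the set of points related to $Z_k$ in both directions by $\dashv_k$. These sets are compact and invariant. They decrease to a nonempty set $\La\subset Z$, which lies in every $Z_k$.

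Let $i$ be the least index such that $E_i$ is not uniformly contracted over $\La$. If $i=n$, then $\La$ is hyperbolic, and the shadowing lemma gives a periodic orbit in $C$. So let $i<n$, and put
$$E^s=E_1\oplus\dots\oplus E_{i-1},\qquad E^c=E_i,\qquad E^u=E_{i+1}\oplus\dots\oplus E_n .$$
Fix $k$ so large that $E^s$, which may be trivial, is uniformly contracted over $\La_k$. Take an ergodic measure $\mu$ on $\La$ with nonnegative exponent along $E^c$, and let $S$ be its support. We may assume that $S$ is not a periodic orbit.

\medskip\noindent\emph{Local leaves.}
We work over the maximal invariant set in a small neighborhood of $\La_k$, with a metric making the lines $E_j$ orthogonal. For large $T$, the functions $e_j=\log\|\psi^T|_{E_j}\|$ satisfy $e_{j+1}\ge e_j+4$, and $e_{i-1}\le-4$ if $i>1$.

Extend the holonomies of time $T$, from a small ball of radius $\beta$, to diffeomorphisms $f_p\colon\cN_p\to\cN_{\phi^T(p)}$ that are $C^1$-close to $\psi^T(p)$. By the invariant manifold theorem \cite[Theorem 5.1]{HPS}, used as in \cite[Proposition 3.1]{BW}, the fibers carry invariant foliations with $C^1$ leaves nearly parallel to $E^s$, $E^c$, $E^u$, $E^s\oplus E^c$ and $E^c\oplus E^u$. They have the following properties:
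\begin{itemize}
\item they depend continuously on $p$ and $T$;
\item each $cs$-leaf is topologically the product of its $c$-leaves and $s$-leaves, and similarly for $cu$-leaves;
\item logarithmic rates along the leaves differ by less than $1$ from the linear ones.
\end{itemize}
An orbit of these maps represents an orbit of $Y$ as long as it stays in the balls of radius $\beta$.

Let $O'$ be given by Definition \ref{d.branch} for $O=O_k$. Fix $\delta\ll\beta$ such that points within $2\delta$ of $S$ stay in $O'$ for time $T+1$. A unit vector $e\in E^c_p$ determines a half $c$-leaf through the origin, on which $f_p$ induces, in arc length, an increasing map $\hat f_e$ of $[0,\infty)$. Let $(e^j)$ be an $\eta$-pseudo orbit for the action of $\psi^T$ on the unit vectors of $E^c$ over $S$. Associate to it the sequence
\begin{equation}\label{e.model}
w_0=\eta,\qquad w_{j+1}=\hat f_{e^j}(w_j)+\eta .
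\end{equation}

\medskip\noindent\emph{First case: for some $\eta>0$, all these sequences stay at most $\delta$.}
The exponents of $\mu$ along $E^u$ are positive. So at a typical point $p\in S$, a small disc $D$ about the origin in the $u$-leaf shrinks in the past. Hence $D\subset C$.

By (G2) there are periodic orbits converging to $S$, with points $q\to p$. Their periods tend to infinity, so for each of them we can replace $T$ by a nearby time that divides the period. By continuity and comparison with \eqref{e.model}, all forward iterates of the $c$-segment of radius $\eta$ at $q$ stay within $\delta$ of the origin. A bounded orbit of a homeomorphism of the line converges to a periodic orbit. So every point of this segment is asymptotic to a periodic orbit of $Y$, and so is every point of its local $s$-leaves.

These points fill a $cs$-disc about $q$ of radius independent of $q$. For $q$ close to $p$, the flow saturation of this disc meets $D$. Thus an orbit of $C$ converges to a periodic orbit, which then lies in $C$.

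\medskip\noindent\emph{Second case: for every $\eta>0$, some sequence exceeds $\delta$.}
Stop this sequence when it first does so, and decrease the constant $\eta$ in \eqref{e.model} continuously to zero, keeping the vectors $e^j$. The last term takes every value in $[0,\delta]$, while the earlier terms stay in $[0,\delta]$. As $\eta\to0$, the number of terms tends to infinity. In the limit we get $p\in S$ and a $c$-segment $I\subset\cN_p$ of length $\delta$, starting at the origin, such that:
\begin{itemize}
\item all backward iterates of $I$ have length at most $\delta$;
\item $S\dashv_kq$ for every point $q$ of $I$ and of its backward iterates.
\end{itemize}
In particular $I\subset C$. The first property gives $\sum_{l=1}^je_i(\phi^{-lT}p)\ge-j$. By domination, the $u$-leaves in $\cN_p$ are exponentially contracted in the past.

Let $z$ be the midpoint of $I$. Its backward orbit lies in $O'$, so Definition \ref{d.branch} provides a point $z'$. The orbit of $z'$ lies in $O_k$ and is backward asymptotic to that of $z$. Thus $S\dashv_kz'$ and $z'\in C$. It follows that $\omega(z')\subset Z$, and then $\omega(z')\subset Z_k$ by \eqref{e.terminal}. Hence $z'\in\La_k$.

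Far enough in the past, the orbit of $z'$ is represented by points in the $u$-leaves of the iterates of $z$, because their separation stays in the cone about $E_n$. The $u$-leaves through the interior of an iterate of $I$ form an open subset of the $cu$-leaf. So some point $z''$ of the orbit of $z'$ has a neighborhood $D$ in its $cu$-leaf whose backward iterates stay in the balls of radius $\beta$ and converge to those of $I$. Again $D\subset C$.

A Hausdorff limit of the closed pseudo orbits through $z''$ that witness $z''\in\La_k$ is a chain transitive subset of $\La_k$. By (G2), there are periodic orbits arbitrarily near $\La_k$ that pass arbitrarily near $z''$. Their stable manifolds contain $s$-discs of uniform size, which meet the flow saturation of $D$. These periodic orbits lie in $C$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t.main}]
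Let $X\in\cR$, and let $C=C(\sigma)$ be as in the statement. By (G1) it is a quasi-attractor, and it is a homoclinic class if it contains a periodic orbit. Suppose that it contains none.

Assume that the largest exponents of its regular ergodic measures have a positive lower bound. Proposition \ref{p.create} gives fields $Y\in\cR$ arbitrarily close to $X$ with a branching set that meets $\overline{W^u(\sigma_Y)}$. By (G3) and (G1), the class $C(\sigma_Y)$ is a quasi-attractor, so it contains $\overline{W^u(\sigma_Y)}$. By Proposition \ref{p.use} it contains a periodic orbit. Then so does $C$, by (G5), which is a contradiction.

So there is no such bound. By Lemma \ref{l.sinks}, $C$ meets the closure of the union of the periodic sinks. Each sink is compact and disjoint from $C$, so there are infinitely many of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.volume}]
The case of finitely many sinks is immediate. If $C$ is singular volume partial hyperbolic in the sense of \cite{dL}, then a reparametrization $h^t\psi^t$ uniformly expands volume along an invariant bundle. The factor $h^t(p)$ is bounded when $p$ and $\phi^t(p)$ lie in a given compact set of regular points. By recurrence, it does not affect the exponents of regular measures. So their largest exponents have a positive lower bound, and Theorem \ref{t.main} applies. Since $C$ contains a singularity, it is a nontrivial homoclinic class, and the last assertion follows.
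\end{proof}

\begin{rema}\label{r.end}
Multidimensionality gives the expansion near the singularities in Lemma \ref{l.scale} and the transverse unstable direction in Section \ref{s.sing}. Above all, it gives the first straight arc, in Lemma \ref{l.start}. If the unstable manifold is one-dimensional, it meets a cross-section only in points, and we do not know how to find a straight arc in the class robustly.
\end{rema}

\end{document}
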